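\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cY}{\mathcal Y}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\lnd}{|\ln\delta|}
\newcommand{\eop}{\hfill$\Box$\medskip}

\begin{document}
\title{Finite Hamiltonian systems obey the Second Law without mixing.\\
-- Logarithmic time, Lyapunov steps, Boltzmann's principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small\noindent Abstract: The box-counting derivation of the Second Law
compares the two orders of the limits $\delta\to0$ (cell size) and
$t\to\infty$, and it assumes mixing. Here both limits are taken together,
$t=\tau\lnd$, for any smooth Hamiltonian flow on a compact energy shell and
for hard balls in a box. For all but countably many $\tau$ the
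coarse-grained ensemble, carried back along the flow, converges. Its limit
is the average of the initial ensemble along the stable manifolds which
contract faster than $1/\tau$. Hence the Gibbs entropy and the Tsallis
entropies of all orders $q>0$ have limits which never decrease with $\tau$.
Neither ergodicity nor hyperbolicity nor a large particle number is needed.
In an ergodic system the limit is a staircase with steps only at inverse
Lyapunov exponents. It ends at $\ln W$ for every initial ensemble if and
only if the flow is a K-flow. The time scale is optimal: on shorter scales
no entropy is produced, and in every longer window some analytic Hamiltonian
system reaches equilibrium and then returns to its initial entropy.}

\smallskip\noindent PACS numbers: 05.20.Gg, 05.45.-a, 05.70.Ln

\section{Introduction}

Gibbs~\cite{gibbs} explained irreversibility by the filamentation of an
ensemble in phase space, and Krylov~\cite{krylov} related the relaxation
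time to the instability of trajectories. Gross~\cite{gross} argued along
these lines that Boltzmann's principle $S=\ln W$, with no need for the
entropy of Tsallis~\cite{tsallis}, governs the approach to equilibrium also
in finite, non-extensive systems. He covers the evolving ensemble with boxes
of size $\delta$. If $\delta\to0$ first, their volume keeps its initial
value. If $t\to\infty$ first and the dynamics is mixing, they fill the
energy shell. This leaves two problems. Mixing fails for many Hamiltonians,
for instance whenever invariant tori occupy a positive volume. And a
comparison of the first state with the last does not show that the entropy
{\em keeps} growing in between.

The closest rigorous work known to me is by Kozlov and Treschev~\cite{kt}
and by Piftankin and Treschev~\cite{pt}. They study the coarse-grained Gibbs
entropy as a function of time, and the latter express its leading deviation
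from the fine-grained entropy by a Fisher information. On a fixed grid this
entropy need not be monotone; conditions for monotonicity in a collisionless
gas are discussed in~\cite{kozlov}. The time $\lnd/\lambda$, with $\lambda$
a Lyapunov exponent, is familiar from heuristic and numerical studies of
ensembles which start in a single cell~\cite{lb,fpv}. In~\cite{fpv} weakly
coupled maps are seen to relax in two stages. For noisy toral automorphisms
and Anosov maps, logarithmic dissipation times are proved in~\cite{fw,fnw}.

In this paper I determine the limit on the logarithmic time scale for every
fixed initial ensemble, in every dimension, and with no assumption on the
ergodic properties of the flow. {\em The limit is always monotone.}

\section{Minimal assumptions: shell, grid and surviving information}
\label{setup}

Let $\cE$ be the energy shell, of dimension $d$ ($d=6N-1$ for $N$ particles
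in space). Let $W$ be its Boltzmann weight, $\mu$ the micro-canonical
probability measure and $\phi_t$ the flow. Put $f=\phi_1$, and set
Boltzmann's constant equal to one.

Say that a map has {\em radius} $r\in(0,1]$ at $x$ if it is $C^2$ on the
ball $B(x,r)$ and its first and second derivatives are bounded there by
$1/r$. The only assumption is one of smoothness, in the spirit of Katok and
Strelcyn~\cite{ks}.

\begin{quote}
{\bf (R)} $\cE$ is an open subset of a compact manifold, and $\mu$ is the
restriction of a smooth volume. The flow is measurable, is defined on an
invariant set of full measure, and preserves $\mu$. Each $\phi_t$ extends to
a map which has a radius $r_t(x)$ at almost every $x$, with
$\int|\ln r_t|\,d\mu<\infty$.
\end{quote}

For a smooth Hamiltonian on a compact regular energy shell, (R) holds with
constant $r_t$. The Appendix verifies it for any number of hard balls in a
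rectangular box.

Cut $\cE$ along finitely many smooth hypersurfaces into pieces, each
relatively compact in a chart in which $\mu$ is Lebesgue measure. Placing
the images side by side, we may treat $\cE$ as a bounded open subset of
$\R^d$ with Lebesgue measure. The logarithm of the distance to the cuts is
integrable, so (R) persists.

The {\em cells} are the intersections of $\cE$ with the cubes of a grid of
spacing $\delta$, and $P_\delta$ replaces a function by its cell averages.
The proof of Theorem 1 uses only three properties of the cells: their
diameter is $O(\delta)$, their number is $O(\delta^{-d})$, and the points
within $\eta\delta$ of another cell have measure $O(\eta)$. Any other
partitions with these properties give the same limit.

An {\em ensemble} is a bounded probability density $\rho$ with respect to
$\mu$. It is macroscopic, that is, independent of $\delta$. At time $t$ its
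coarse-grained form is $P_\delta(\rho\circ\phi_{-t})$. We carry this
function back to time zero:
\begin{equation}
Q_{t,\delta}\,\rho=\big[P_\delta(\rho\circ\phi_{-t})\big]\circ\phi_t .
\end{equation}
The operator $Q_{t,\delta}$ is the conditional expectation given the cell
which contains $\phi_t x$. Carrying back changes no entropy, so the
coarse-grained Gibbs entropy is
\begin{equation}
S_\delta(t)=S[Q_{t,\delta}\rho],\qquad
S[\rho]=\ln W-\int\rho\ln\rho\,d\mu .
\end{equation}

By (R) the theorem of Oseledets applies. We use it in the following standard
form~\cite{bp}. At almost every $x$ the tangent space splits invariantly
into subspaces with exponents $\lambda_i(x)$ and projections $\Pi_i(x)$. For
each $\epsilon>0$ there is a finite measurable $C_\epsilon(x)$ such that
\begin{equation}\label{osel}
\|Df^k(f^jx)\,\Pi_i(f^jx)\|\le
C_\epsilon(x)\,e^{\lambda_i(x)k+\epsilon|k|+\epsilon|j|}
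\qquad(j,k\in\mathbb Z).
\end{equation}
The ergodic theorem also gives, for each $t$ and almost every $x$,
\begin{equation}\label{temp}
j^{-1}\ln r_t(f^jx)\to0\qquad(j\to\pm\infty).
\end{equation}
Call $\tau>0$ {\em regular} if $-1/\tau$ is an exponent only on a null set.
All but countably many $\tau$ are regular.

We now define the information which will turn out to survive. Write
\begin{equation}
x\sim_\tau y\quad\text{if}\quad
\limsup_{n\to\infty}\frac1n\ln|f^nx-f^ny|<-\frac1\tau .
\end{equation}
The classes of this relation are the fast stable manifolds of Pesin and
Ruelle~\cite{pesin,ruelle}, though their manifold structure will not be
needed. Let $\cF_\tau$ be the $\sigma$-algebra of the Borel sets whose
indicator, after removal of a null set, is constant on each class. Put
\begin{equation}
\rho_\tau=\mathbb E_\mu[\rho\mid\cF_\tau].
\end{equation}
The classes grow with $\tau$, so {\em $\cF_\tau$ decreases with $\tau$}.

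Each $\cF_\tau$ is invariant under the flow. Indeed, let $x$ satisfy
(\ref{temp}) and let $x\sim_\tau y$. Then
$|f^n\phi_tx-f^n\phi_ty|\le|f^nx-f^ny|/r_t(f^nx)$ for large $n$, so
$\phi_tx\sim_\tau\phi_ty$. Typical orbits also approach the cuts only
subexponentially, so $\cF_\tau$ does not depend on the charts.

\section{Boltzmann's principle holds at every stage of the relaxation}

{\bf Theorem 1.} {\em Assume {\rm(R)}, let $\rho\in L^1(\mu)$, and let
$\delta\to0$.
\begin{itemize}
\item[{\rm(a)}] For every $\tau>0$,
$\ \sup_{t\ge\tau\lnd}\|Q_{t,\delta}(\rho-\rho_\tau)\|_1\to0$.
\item[{\rm(b)}] For every regular $\tau$,
$\ \sup_{0\le t\le\tau\lnd}\|Q_{t,\delta}\rho_\tau-\rho_\tau\|_1\to0$.
\item[{\rm(c)}] If $0\le t=o(\lnd)$, then
$\|Q_{t,\delta}\rho-\rho\|_1\to0$.
\end{itemize}}

The proof is in section~\ref{proof}. At $t=\tau\lnd$ both (a) and (b) apply,
and $Q_{t,\delta}\rho\to\rho_\tau$. For an ensemble all these functions take
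values in $[0,\|\rho\|_\infty]$, so the entropies converge as well. For
$\tau<\tau'$ we have $\rho_{\tau'}=\mathbb E_\mu[\rho_\tau\mid\cF_{\tau'}]$.
Jensen's inequality therefore gives, for regular $\tau$,
\begin{equation}\label{second}
\boxed{\ \lim_{\delta\to0}S_\delta(\tau\lnd)=S[\rho_\tau],\qquad
S[\rho]\le S[\rho_\tau]\le S[\rho_{\tau'}]\quad(\tau<\tau').\ }
\end{equation}
{\em This is an H-theorem for the exact reversible dynamics of finitely many
particles.}

Entropy gained on this scale is never given back, however long one waits.
For regular $\tau$,
\begin{equation}\label{never}
\lim_{\delta\to0}\ \sup_{0\le t\le\tau\lnd}S_\delta(t)\;=\;S[\rho_\tau]\;=\;
\lim_{\delta\to0}\ \inf_{t\ge\tau\lnd}S_\delta(t).
\end{equation}
The right equality follows from (a), (\ref{second}) and
$S[Q_{t,\delta}\rho_\tau]\ge S[\rho_\tau]$. For the left one take any times
$0\le t\le\tau\lnd$. For bounded $\cF_\tau$-measurable $g$, (b) gives
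$\int g\,Q_{t,\delta}\rho=\int\rho\,Q_{t,\delta}g\to\int\rho g$. Thus
$\mathbb E_\mu[Q_{t,\delta}\rho\mid\cF_\tau]\to\rho_\tau$ weakly. Jensen's
inequality and the weak upper semicontinuity of the concave functional $S$
give $\limsup S_\delta(t)\le S[\rho_\tau]$.

There is no conflict with Loschmidt's objection. The ensemble obtained by
reversing the momenta at time $\tau\lnd$ depends on $\delta$ and is not
macroscopic.

Only continuity and concavity of $-y\ln y$ were used. Hence (\ref{second})
and (\ref{never}) hold for each Tsallis entropy
\begin{equation}
S_q[\rho]=\frac{1-W^{1-q}\int\rho^q\,d\mu}{q-1},\qquad q>0,
\end{equation}
with the {\em same} $\rho_\tau$. By strict concavity,
$S_q[\rho_\tau]<S_q[\rho_{\tau'}]$ exactly when
$\rho_\tau\ne\rho_{\tau'}$, a condition free of $q$. Moreover, $\rho_\tau$
is the unique maximizer of each $S_q$ among the ensembles which give every
set of $\cF_\tau$ its initial probability. The index $q$ was known to drop
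out in equilibrium~\cite{gross}. {\em It drops out at every stage of the
relaxation: the ensemble is as uniform as the surviving information
permits.}

\section{Deduction of the limit law}\label{proof}

We first take integer times $t=n$. Real times are treated in
section~\ref{real}.

\subsection{What the grid forgets}

We use a theorem of Kellerer~\cite{kellerer}, in the form given
in~\cite[Proposition 2.1]{bgms}. Suppose a Borel set $B\subset\cE\times\cE$
is null for every probability measure $\pi$ whose two marginals equal $\mu$.
Then $B\subset(Z\times\cE)\cup(\cE\times Z)$ for some $\mu$-null set $Z$.

Let $\mathcal K$ be the closed subspace of all $\rho\in L^1$ for which
$\sup_{n\ge\tau\lnd-1}\|Q_{n,\delta}\rho\|_1\to0$. Take $\pi$ as above and a
Borel set $B\subset\{x\sim_\tau y\}$. Let $\rho^{(1)},\rho^{(2)}$ be the
densities of the marginals of the restriction $\pi_B$. For
$n\ge\tau\lnd-1$ and $\eta>0$,
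\begin{align*}
\|Q_{n,\delta}(\rho^{(1)}-\rho^{(2)})\|_1
&\le2\pi_B\{f^nx\text{ and }f^ny\text{ lie in different cells}\}\\
&\le2\pi_B\{|f^nx-f^ny|>\eta\,e^{-(n+1)/\tau}\}+O(\eta).
\end{align*}
The first term tends to zero as $n\to\infty$, by the definition of
$\sim_\tau$. Hence $\rho^{(1)}-\rho^{(2)}\in\mathcal K$.

Let $g\in L^\infty$ annihilate $\mathcal K$, and choose
$B=\{x\sim_\tau y,\ g(x)>g(y)\}$. Then $\int_B[g(x)-g(y)]\,d\pi=0$, so
$\pi(B)=0$ for every $\pi$. By Kellerer's theorem and the symmetry of
$\sim_\tau$, $g$ is $\cF_\tau$-measurable. It therefore annihilates
$\rho-\rho_\tau$. The Hahn--Banach theorem gives
\begin{equation}\label{lost}
\rho-\rho_\tau\in\mathcal K\qquad\text{for all }\rho\in L^1 .
\end{equation}

\subsection{Sliding along Lyapunov directions}

The harder half is to show that nothing else is forgotten. The Oseledets
directions are only measurable. We approximate them by smooth vector fields
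which follow the dynamics for $L$ steps and have small divergence.
Finite-time substitutes for invariant foliations appear in~\cite{bw,dkr}.
The construction below is of Lyapunov--Perron type.

Let $T$ be $f$ or $f^{-1}$, with radius $r$, and let $\kappa\in\R$. Let
$U^-(u)$ and $U^+(u)$ be the sums of the Oseledets spaces of $T$ with
exponents $<\kappa$ and $\ge\kappa$. Denote the projections by $\Pi^\pm$.
Fix $d_-\in\{1,\dots,d\}$. By Fubini's theorem there are linear maps
$J_-:\R^d\to\R^{d_-}$ and $J_+:\R^d\to\R^{d-d_-}$, of norm at most one, such
that $J_\pm$ is invertible on $U^\pm(u)$ for almost every $u$ with
$\dim U^-(u)=d_-$.

Take $\epsilon>0$ and $R\ge1$, and put $\sigma=\kappa-5\epsilon$ and
$u_k=T^ku$. Let $\Lambda$ be the set of those $u$ with $\dim U^-(u)=d_-$ for
which, whenever $0\le j\le k$,
\begin{equation}\label{dich}
\begin{gathered}
\|(J_-|_{U^-(u)})^{-1}\|\le R,\qquad r(u_k)\ge e^{-\epsilon k}/R,\\
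\|DT^{k-j}(u_j)\Pi^-(u_j)\|\le Re^{\epsilon j+(\sigma-2\epsilon)(k-j)},\\
\|DT^{j-k}(u_k)\Pi^+(u_k)\|\le Re^{\epsilon j-(\sigma+2\epsilon)(k-j)}.
\end{gathered}
\end{equation}
By (\ref{osel}) and (\ref{temp}), these bounds hold for large $R$ as soon as
the exponents in $U^-(u)$ lie below $\kappa-9\epsilon$. For a unit vector
$w\in\R^{d_-}$ define
\begin{equation}\label{field}
X(u)=(J_-|_{U^-(u)})^{-1}w\quad(u\in\Lambda),\qquad
X(u)=0\quad(u\notin\Lambda).
\end{equation}
As $d_-,\epsilon,R,w$ vary, {\em countably many of these fields span
$U^-(u)$ at almost every $u$.} Below, $C$ and $K$ depend only on
$d,\kappa,\epsilon,R$.

\medskip\noindent{\bf Lemma 1.} {\em For large $L$ there are sets
$\Lambda_L\subset\Lambda$ with $\mu(\Lambda\setminus\Lambda_L)\to0$, and
$C^1$ vector fields $X_L$ on open subsets of $\cE$, with the following
property. Let $\ell>0$ be such that $\theta=\ell\max(1,e^{\kappa L})\le1/C$.
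Then for $u\in\Lambda_L$ the flow $\Psi_su$ of $X_L$ exists for
$0\le s\le\ell$, and
\begin{align}
|X_L(\Psi_su)-X(u)|&\le C(\theta+e^{-\epsilon L}),\label{s1}\\
|T^k\Psi_su-T^ku|&\le C\ell e^{\sigma k}\le C\theta\qquad(0\le k\le L),
\label{s2}\\
|\ln\det D\Psi_s(u)|&\le C\theta.\label{s3}
\end{align}}

\noindent{\em Proof.} Let $\Lambda_L$ consist of the $u\in\Lambda$ with
$\|(J_+|_{U^+(u_L)})^{-1}\|\le e^{\epsilon L}$. Since $T$ preserves $\mu$,
we have $\mu(\Lambda\setminus\Lambda_L)\to0$.

Let $u'$ be a point near which the first $L$ iterates of $T$ are $C^2$.
Consider the linear boundary value problem
\begin{equation}\label{bvp}
v_{k+1}=DT(T^ku')v_k+h_{k+1}\quad(0\le k<L),\qquad J_-v_0=w,\quad J_+v_L=0 .
\end{equation}
It has as many equations as unknowns. On the open set where it is uniquely
solvable, define $X_L(u')$ as the value of $v_0$ for $h=0$. By Cramer's rule
$X_L$ is $C^1$. In the estimates we allow arbitrary $w$ and use the norms
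\[
\|v\|=\max_ke^{-\sigma k}|v_k|,\qquad
[h]=\sum_{j=1}^Le^{(3\epsilon-\sigma)j}|h_j| .
\]

{\em Step 1: the point $u'=u\in\Lambda_L$.} Write
$e^{-\sigma k}v_k=a_k+b_k$ with $a_k\in U^-(u_k)$ and $b_k\in U^+(u_k)$.
Solving forwards for $a_k$ and using (\ref{dich}),
\[
|a_k|\le Re^{-2\epsilon k}(|a_0|+[h]).
\]
The condition at $k=L$ gives
$|b_L|\le e^{\epsilon L}|a_L|\le Re^{-\epsilon L}(|a_0|+[h])$. Solving
backwards for $b_k$,
\[
|b_k|\le R^2e^{-3\epsilon(L-k)}(|a_0|+[h])+R[h].
\]
The condition at $k=0$ gives $|a_0|\le R(|w|+|b_0|)$. If
$R^3e^{-3\epsilon L}\le\frac12$, it follows that
$|a_0|\le2R|w|+(1+2R^2)[h]$. Therefore
\begin{equation}\label{apriori}
\|v\|\le K(|w|+[h]),
\end{equation}
and in particular (\ref{bvp}) is uniquely solvable. For $h=0$ and $|w|=1$ we
have $|b_0|\le2R^3e^{-3\epsilon L}$. Since
$v_0-X(u)=b_0-(J_-|_{U^-(u)})^{-1}J_-b_0$, this gives
$|X_L(u)-X(u)|\le Ce^{-3\epsilon L}$.

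{\em Step 2: nearby points.} Note that
\begin{equation}\label{room}
\ell e^{\sigma k}\le\theta e^{-5\epsilon k}\qquad(0\le k\le L).
\end{equation}
Let $\mathcal N$ be the set of $u'$ with
$|T^ku'-u_k|\le3K\ell e^{\sigma k}$ for $k=0,\dots,L$. For small $\theta$
these balls lie in $B(u_k,r(u_k)/2)$. So the successive iterates are
defined, $\mathcal N$ is compact, and on $\mathcal N$
\[
\|DT(T^ku')-DT(u_k)\|\le3KR\,\theta e^{-4\epsilon k}.
\]
A solution $v'$ of (\ref{bvp}) at $u'$ solves the problem at $u$ with the
additional source $\tilde h_{k+1}=(DT(T^ku')-DT(u_k))v'_k$. This source
satisfies
\[
[\tilde h]\le3KR\,\theta\,e^{3\epsilon-\sigma}\sum_{k\ge0}e^{-\epsilon k}\,
\|v'\|\le C\theta\|v'\| .
\]
For small $\theta$, (\ref{apriori}) therefore holds on all of $\mathcal N$
with $2K$ in place of $K$. Applying (\ref{apriori}) to the difference of the
solutions at $u'$ and $u$ gives $|X_L(u')-X_L(u)|\le C\theta$.

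As long as $\Psi_su\in\mathcal N$ we have
$\frac{d}{ds}T^k\Psi_su=v_k(\Psi_su)$, of length at most $2Ke^{\sigma k}$.
The orbit thus cannot reach the boundary of $\mathcal N$ by time $\ell$.
This proves (\ref{s1}) and (\ref{s2}).

{\em Step 3: the divergence.} At $u'\in\mathcal N$ let $G_{k,j}$ be the
matrix which maps a single source $h_j$ to $v_k$ when $w=0$. By Step 2,
$\|G_{k,k+1}\|\le Ce^{3\epsilon k}$. No source acts before the index $k+1$,
so $DT^k(u')G_{0,k+1}=G_{k,k+1}$. Let $v$ be the solution which defines
$X_L(u')$ and put $B_k=D^2T(T^ku')[v_k,\cdot\,]$. Then
$\|B_k\|\le Ce^{(\sigma+\epsilon)k}$. Differentiation of (\ref{bvp}) with
respect to $u'$ gives
\[
DX_L=\sum_{k<L}G_{0,k+1}B_k\,DT^k .
\]
The factor $DT^k$ can be very large, but it is absorbed by cyclicity of the
trace:
\begin{equation}
\operatorname{div}X_L=\sum_{k<L}\operatorname{tr}(G_{k,k+1}B_k).
\end{equation}
By (\ref{room}),
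$\ell\,|\operatorname{div}X_L|\le C\sum_{k<L}\ell e^{(\sigma+4\epsilon)k}
\le C\theta$. Liouville's formula gives (\ref{s3}).\eop

We shall repeatedly use the following fact.

\begin{quote}
{\bf (L)} Let $\pi_m$ be measures on $\cE\times\cE$ with both marginals
$\le2\mu$. A subsequence converges weakly to a measure $\pi$ with the same
bound. Along it,
$\int\Phi(G(x),G(y))\,d\pi_m\to\int\Phi(G(x),G(y))\,d\pi$ for every
{\em measurable} vector function $G$ and every bounded continuous $\Phi$.
\end{quote}

Indeed, the bound on the marginals gives tightness. By Lusin's theorem it
also lets us replace $G$ by a continuous function with a uniformly small
error. In particular, if $|x-y|\to0$ in $\pi_m$-measure, then
$\int|G(x)-G(y)|\,d\pi_m\to0$ for bounded $G$.

\medskip\noindent{\bf Lemma 2.} {\em Let $T=f$ and $\kappa=-1/\tau$, and let
$g$ be bounded and $\cF_\tau$-measurable. For fixed small $\ell$ and fixed
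$s\in[0,\ell]$,}
\[
\int_{\Lambda_L}|g(\Psi_su)-g(u)|\,du\to0\qquad(L\to\infty).
\]

\noindent{\em Proof.} Here $\theta=\ell$ for all $L$. Let $\pi_L$ be the
image of $\mu|_{\Lambda_L}$ under $u\mapsto(u,\Psi_su)$. By (\ref{s3}) its
marginals are $\le2\mu$. Let $\pi$ be any weak limit point. By (\ref{s2})
and (L) with $G=f^k$, we have $|f^kx-f^ky|\le C\ell e^{\sigma k}$ for all
$k$, $\pi$-almost everywhere. Since $\sigma<-1/\tau$, it follows that
$x\sim_\tau y$, and hence $g(x)=g(y)$, $\pi$-almost everywhere. Now apply
(L) with $G=g$.\eop

\subsection{What the grid remembers}

{\bf Proposition.} {\em Let $0<\tau\le\tau'$, and suppose that at almost
every point no exponent lies in $[-1/\tau,-1/\tau']$. Let $\delta_m\to0$,
and let $n_m$ be integers with $0\le n_m\le\tau'|\ln\delta_m|$. Then
\begin{equation}\label{kept}
\|Q_{n_m,\delta_m}g-g\|_2\to0
\end{equation}
for every bounded $\cF_\tau$-measurable $g$. Furthermore, {\rm(\ref{kept})}
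holds for every bounded $g$ if almost everywhere all exponents exceed
$-1/\tau'$. It also holds for every bounded $g$, with no condition on the
exponents, if $n_m=o(|\ln\delta_m|)$.}

\medskip\noindent{\em Proof.} Assume $|g|\le1$. Put
$g_m=g\circ f^{-n_m}$, extended by zero outside $\cE$. We must show that
$\|P_{\delta_m}g_m-g_m\|_2\to0$. For a bounded sequence $n_m$ this is clear,
so we assume $n_m\to\infty$. The plan is to show that $g_m$ varies in no
direction on the scale $\delta_m$. Steps 1 and 5 are an elementary form of
the localization principle of Tartar and G\'erard~\cite{tartar}.

{\em Step 1: quiet directions.} For $Y\in L^2(\cE;\R^d)$ put
\[
D_m(Y)=\sup\Big\{\Big|\int g_m\,Y\cdot\nabla\psi\Big|:\
\psi\in C_c^\infty(\R^d),\
\delta_m^{-2}\|\psi\|_2^2+\|\nabla\psi\|_2^2\le1\Big\},
\]
and let $\cY=\{Y:D_m(Y)\to0\}$. Since $D_m(Y)\le\|Y\|_2$, this is a closed
subspace. For $\chi\in C_c^\infty(\R^d)$ the identity
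$\chi\nabla\psi=\nabla(\chi\psi)-\psi\nabla\chi$ gives
\[
D_m(\chi Y)\le C_\chi\big(D_m(Y)+\delta_m\|Y\|_2\big).
\]
So $\chi\cY\subset\cY$. A field orthogonal to $\cY$ is therefore orthogonal
to each $Y\in\cY$ pointwise almost everywhere. Consequently, if countably
many fields of $\cY$ span $\R^d$ at almost every point, then $\cY$ is all of
$L^2(\cE;\R^d)$.

{\em Step 2: a criterion.} Take a field $X$ from (\ref{field}). Suppose that
$L=L_m\to\infty$ and $\ell=\ell_m$ can be chosen so that $\theta\to0$,
$\delta_m/\ell\to0$, and
\begin{equation}\label{crit}
\frac1\ell\int_0^\ell\!\!\int_{\Lambda_L}|g_m(\Psi_su)-g_m(u)|\,du\,ds\to0 .
\end{equation}
We claim that $X\in\cY$. Define a field $Z_s$ by
\[
Z_s(\Psi_su)=\frac{g_m(u)\,X_L(\Psi_su)}{\det D\Psi_s(u)}
\quad(u\in\Lambda_L),\qquad Z_s=0\quad\text{outside }\Psi_s\Lambda_L .
\]
For $\psi$ admissible in Step 1, a change of variables gives
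\[
\frac1\ell\int_0^\ell\Big(\int Z_s\cdot\nabla\psi\Big)ds
=\frac1\ell\int_{\Lambda_L}g_m(u)\,[\psi(\Psi_\ell u)-\psi(u)]\,du .
\]
The right side is at most $C\|\psi\|_2/\ell\le C\delta_m/\ell$ in absolute
value. It remains to show that
$\ell^{-1}\int_0^\ell\|Z_s-g_mX\|_2\,ds\to0$.

By (\ref{s2}) with $k=0$ and by (L), both $X\circ\Psi_s-X$ and
$1_\Lambda\circ\Psi_s-1$ tend to zero in $L^1(\Lambda_L)$, uniformly in $s$.
The first fact, with (\ref{s1}), (\ref{s3}) and (\ref{crit}), shows that
$Z_s-g_mX$ tends to zero in $L^1(\Psi_s\Lambda_L)$ on average over $s$. The
second gives $\mu(\Lambda\cap\Psi_s\Lambda_L)\to\mu(\Lambda)$, so the part
of $\Lambda$ outside $\Psi_s\Lambda_L$ is negligible. All the fields are
uniformly bounded, so the convergence also holds in $L^2$. This proves the
claim.

{\em Step 3: fast directions.} Take $T=f$, $\kappa=-1/\tau$ and
$\ell_m=\delta_m^{1/2}$. Each $g_m$ is $\cF_\tau$-measurable. By Lemma 2 and
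dominated convergence we can choose $L_m\ge m$ so large that the left side
of (\ref{crit}) is below $1/m$. Hence $\cY$ contains countably many fields
which span the directions with exponents $<-1/\tau$.

{\em Step 4: slow directions.} Take $T=f^{-1}$, a rational
$\kappa\in(0,1/\tau')$, $L_m=n_m$ and
$\ell_m=(\delta_me^{-\kappa n_m})^{1/2}$. Then
\[
\theta=\delta_m/\ell_m=(\delta_me^{\kappa n_m})^{1/2}
\le\delta_m^{(1-\kappa\tau')/2}\to0 .
\]
The integrand of (\ref{crit}) is $|g(T^L\Psi_su)-g(T^Lu)|$. By (\ref{s2})
the two arguments of $g$ are within $C\theta$ of each other, and both have
distributions $\le2\mu$. So (L) gives (\ref{crit}). Letting $\kappa$ vary,
$\cY$ contains countably many fields which span the directions whose
exponents under $f$ exceed $-1/\tau'$. This step holds for every bounded
$g$. If $n_m=o(|\ln\delta_m|)$, it holds for every $\kappa>0$.

{\em Step 5: conclusion.} In each case of the Proposition the fields
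obtained span $\R^d$. By Step 1, $\cY$ contains the constant unit fields
$e_1,\dots,e_d$. Plancherel's formula gives
\[
\int\frac{\delta_m^2|\xi|^2}{1+\delta_m^2|\xi|^2}\,|\hat g_m(\xi)|^2\,d\xi
=\sum_iD_m(e_i)^2\to0 .
\]
Let $c\delta_m$ bound the diameters of the cells. For $|z|\le c\delta_m$ the
multiplier $|e^{iz\cdot\xi}-1|^2$ is at most a constant times the weight in
this integral. Hence
$\gamma_m=\sup_{|z|\le c\delta_m}\|g_m(\cdot+z)-g_m\|_2^2\to0$. On a cell
$\Delta$,
\[
\int_\Delta|g_m-P_{\delta_m}g_m|^2\le
\frac1{\mu(\Delta)}\int_\Delta\!\int_\Delta|g_m(x)-g_m(y)|^2\,dx\,dy .
\]
The cells with $\mu(\Delta)\ge\eta\delta_m^d$ contribute $O(\gamma_m/\eta)$
in total. The other cells have total measure $O(\eta)$. Let $m\to\infty$ and
then $\eta\to0$.\eop

\subsection{Real times}\label{real}

For integer times, (\ref{lost}) gives part (a) of Theorem 1. The Proposition
with $\tau'=\tau$ gives (b), and its last statement gives (c). Here we pass
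from bounded functions to $L^1$ by using that $Q_{t,\delta}$ is a
contraction. For $t=n+s$ with $0\le s<1$,
\[
Q_{t,\delta}\rho=[Q_{n,\delta}(\rho\circ\phi_{-s})]\circ\phi_s,\qquad
(\rho\circ\phi_{-s})_\tau=\rho_\tau\circ\phi_{-s}.
\]
A measurable measure-preserving flow acts continuously on $L^1$, so the set
$\{\rho\circ\phi_{-s}:0\le s\le1\}$ is compact. Strong convergence of
uniformly bounded operators is uniform on compact sets. This completes the
proof of Theorem 1.\eop

\section{Steps and plateaus of the entropy}\label{steps}

Call the absolute values of the negative exponents the {\em rates}. Let
$\lambda_{\max}$ be their essential supremum, or zero if there are none. The
shape of the curve $S[\rho_\tau]$ is classified as follows.

\medskip\noindent{\bf Theorem 2.}
\begin{itemize}
\item {\bf Latency.} {\em For $\tau<1/\lambda_{\max}$ we have
$\rho_\tau=\rho$ for every $\rho$.}
\item {\bf Strict increase.} {\em Let $\rho$ be a $C^1$ ensemble. Suppose
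that on a set of positive measure $\rho$ has a nonzero derivative along some
Oseledets direction of rate $>1/\tau$. Then $S[\rho_\tau]>S[\rho]$.}
\item {\bf Plateaus.} {\em If almost everywhere no rate lies in
$[1/\tau',1/\tau]$, then $\cF_\tau=\cF_{\tau'}$. In an ergodic system
$S[\rho_\tau]$ is thus a finite staircase, with steps only at the inverse
rates.}
\item {\bf Final state.} {\em As $\tau\to\infty$, $\rho_\tau$ tends to
$\mathbb E_\mu[\rho\mid\mathcal P]$, where $\mathcal P$ is the Pinsker
$\sigma$-algebra of $f$, that is, its largest factor of zero
Kolmogorov--Sinai entropy.}
\end{itemize}

Hence $S[\rho_\tau]\to\ln W$ for all ensembles exactly when $\mathcal P$ is
trivial, which is the K-property. Some ensemble gains entropy exactly when
the Kolmogorov--Sinai entropy is positive. For smooth systems the
identification of $\mathcal P$ by stable manifolds is due to
Pesin~\cite{pesin} and to Ledrappier and Young~\cite{ly}. We derive it from
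Theorem 1, so that singular systems are covered too.

\medskip\noindent{\em Proof.} For the plateaus let $g$ be bounded and
$\cF_\tau$-measurable, and put $\tilde g=g-\mathbb E_\mu[g\mid\cF_{\tau'}]$.
At $n=\lfloor\tau'\lnd\rfloor$, $Q_{n,\delta}\tilde g$ tends to zero by
(\ref{lost}) and to $\tilde g$ by (\ref{kept}). So $\tilde g=0$. If
$\tau'<1/\lambda_{\max}$, this argument applies to every bounded $g$, which
proves latency. In an ergodic system the rates are finitely many constants.

For strict increase suppose that $S[\rho_\tau]=S[\rho]$. Then
$\rho=\rho_\tau$. Take a field $X$ from (\ref{field}) with $T=f$ and
$\kappa=-1/\tau$. By Lemma 2 we can let $\ell\to0$ and $L\to\infty$ in such
a way that
\[
\ell^{-1}\int_{\Lambda_L}|\rho(\Psi_\ell u)-\rho(u)|\,du\to0 .
\]
By (\ref{s1}) the difference quotient tends in measure to
$\nabla\rho\cdot X$. Hence $\nabla\rho\cdot X=0$ almost everywhere for all
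these fields, contrary to the hypothesis.

For the final state it suffices, by the reverse martingale theorem, to show
that $\bigcap_\tau\cF_\tau=\mathcal P$. Let $A$ belong to the intersection,
let $\beta=\{A,A^c\}$, and let $H$ denote the Shannon entropy of a
partition. Take a regular $\tau$ and $\delta=e^{-n/\tau}$. By Theorem 1(b)
the conditional entropy of $f^k\beta$ given the grid tends to zero,
uniformly in $0\le k\le n$. Therefore
\[
H\Big(\bigvee_{k=0}^nf^k\beta\Big)\le\ln(\text{number of cells})+o(n)
\le\frac{dn}{\tau}+o(n).
\]
As $\tau$ can be arbitrarily large, $\beta$ has entropy rate zero, and
$A\in\mathcal P$.

Conversely, $\mathcal P$ is generated by the tail $\sigma$-algebras of any
refining sequence of finite partitions which separates points~\cite{rs}.
Take the dyadic grids. For a fixed grid, the Borel--Cantelli lemma shows
that for almost every $x$ the point $f^nx$ is eventually farther than
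$n^{-2}$ from the faces. If $x\sim_\tau y$, the two orbits therefore visit
the same cells from some time on. So each tail $\sigma$-algebra lies in each
$\cF_\tau$.\eop

\section{Free expansion, box counting, and the range of the Second Law}

\subsection{The box-counting volume}

Consider the Gedanken experiment of~\cite{gross}. The gas starts uniformly
distributed on the set $\cM\subset\cE$ where all particles lie in a part
$V_1$ of the container $V_2$. This set has weight $W_1=W\mu(\cM)$ and a
boundary of measure zero. We count the cells which are filled to a fraction
greater than $\zeta\ge0$:
\begin{equation}
W_{\delta,\zeta}(t)=W\,\mu\{P_\delta1_{\phi_t\cM}>\zeta\}.
\end{equation}
The count of~\cite{gross} corresponds to $\zeta=0$.

Let $\cM_\tau=\{\mathbb E_\mu[1_\cM\mid\cF_\tau]>0\}$. Up to null sets this
is the smallest set of $\cF_\tau$ which contains $\cM$, so it grows with
$\tau$. For regular $\tau$ and $t=\tau\lnd$, Theorem 1 shows that
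$P_\delta1_{\phi_t\cM}$ converges in distribution to
$\mathbb E_\mu[1_\cM\mid\cF_\tau]$. Consequently
\begin{equation}\label{box}
\lim_{\zeta\downarrow0}\ \lim_{\delta\to0}W_{\delta,\zeta}(\tau\lnd)
=W\mu(\cM_\tau)=:W(\tau),
\end{equation}
where $\zeta$ avoids the countably many atoms of the limiting distribution.
{\em Boltzmann's entropy $\ln W(\tau)$ is nondecreasing, whether or not the
system mixes.} The growing family $\cM_\tau$ takes the place of the single
closure considered in~\cite{gross}.

For $\zeta=0$, (\ref{box}) gives
$\liminf W_{\delta,0}(\tau\lnd)\ge W(\tau)$. In a K-flow with smallest rate
$\lambda_{\min}$, Theorem 2 makes $\cF_\tau$ trivial for
$\tau>1/\lambda_{\min}$. For these $\tau$ the count with $\zeta=0$ therefore
tends to $W$.

For $\tau<1/\lambda_{\max}$ the same count tends to $W_1$ along the integer
times $n=\lfloor\tau\lnd\rfloor$, in any system. To see this apply Lemma 1
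with $T=f^{-1}$, $\lambda_{\max}<\kappa<1/\tau$, $J_-$ the identity, $L=n$
and $\ell=\sqrt d\,\delta$. Then $\Lambda_L=\Lambda$, $\Psi_su=u+sw$ and
$\theta\to0$. By (\ref{s2}), $f^{-n}$ maps the whole cell of a point
$u\in\Lambda$ to within $C\theta$ of $f^{-n}u$. This cell is counted only if
$f^{-n}u$ is within $C\theta$ of $\cM$. Since $\mu(\Lambda)$ can be taken
arbitrarily close to one, $\limsup W_{\delta,0}(n)\le W_1$. The opposite
inequality is trivial.

\subsection{A solvable non-ergodic gas}

Take $N\ge2$ non-interacting particles of unit mass and total energy $E$ on
a closed surface of curvature $-1$ and area $V_2$. The speeds $c_i$ are
conserved, and they are also the rates. Call particle $i$ fast if
$c_i>1/\tau$ and slow if $c_i<1/\tau$.

Moving a fast particle along its stable horocycle preserves $\mu$ and stays
within a class of $\sim_\tau$. The horocycle flow is ergodic~\cite{hedlund}.
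So an $\cF_\tau$-measurable function does not depend on the positions and
directions of the fast particles. Conversely, equivalent points have the
same speeds. They also have the same slow particles, since the backward flow
of particle $i$ at fixed speed stretches distances by $O(e^{c_it})$ at most.
Thus $\cF_\tau$ is generated by the speeds and the states of the slow
particles, and
\[
\rho_\tau=\prod_{i\text{ slow}}\frac{V_2}{V_1}\,1_{V_1}(x_i),
\]
where $x_i$ is the position of particle $i$. The energy fractions
$c_i^2/2E$ are uniformly distributed on a simplex. Every $\tau$ is regular,
and (\ref{second}) becomes
\begin{equation}
S[\rho_\tau]-S[\rho]
=N\ln\frac{V_2}{V_1}\;\Big(1-\frac1{2E\tau^2}\Big)_+^{N-1}.
\end{equation}
The steps have merged into a continuous curve. It ends at the usual entropy
of free expansion.

\subsection{No longer time scale will do}

By Theorem 1(c) no system gains entropy in a time $o(\lnd)$. On the other
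side, the window of monotonicity cannot be enlarged by any unbounded factor.

\medskip\noindent{\bf Theorem 3.} {\em Let $\omega(\delta)\to\infty$ as
$\delta\to0$, however slowly. There are a real-analytic Hamiltonian system
with a compact regular energy shell, an ensemble with
$S[\rho]=\ln W-\ln2$, and sequences $\delta_j\to0$ and
$0<t_j<t_j'\le\omega(\delta_j)|\ln\delta_j|$ such that}
\[
S_{\delta_j}(t_j)\to\ln W,\qquad S_{\delta_j}(t_j')\to\ln W-\ln2 .
\]

\noindent{\em Proof.} We use the classical device of a skew product over a
Liouville rotation~\cite{furst}. Let $\T=\R/\mathbb Z$ and let $A$ be the
cat map of $\T^2$. Let $\Sigma$ be $\T^2\times[0,1]$ with $(z,1)$ glued to
$(Az,0)$, with coordinates $(z,y)$. Add the variables $e,I_2\in\T$,
$x\in\T^2$ and $I_1\in\R$. Take the symplectic form
\[
dz_1\wedge dz_2+de\wedge dy+dI_1\wedge dx_1+dI_2\wedge(dx_2-\alpha\,dx_1)
\]
and the Hamiltonian $I_1+\Phi(x)\sin(2\pi e)/2\pi$. Its zero shell is a
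graph over $\Sigma\times\T^4$, and $\mu$ is Lebesgue measure on a unit cube.
The equations of motion include
\[
\dot x=(1,\alpha),\qquad\dot e=0,\qquad\dot z=0,\qquad
\dot y=\Phi(x)\cos2\pi e .
\]
Let $\rho=2$ for $0\le z_1<\frac12$ and $\rho=0$ otherwise. At time $t$ the
density is $\rho(A^kz)$, where
\[
k=\lfloor y-\Phi_t(x)\cos2\pi e\rfloor,\qquad
\Phi_t(x)=\int_{-t}^0\Phi(x+s(1,\alpha))\,ds .
\]

Put $m_1=2$ and $a_j=e^{-m_j}$. Define $\delta_j<1$ by
$|\ln\delta_j|=a_jm_{j+1}/(jm_j)$. Choose $m_{j+1}$ recursively as a
multiple of $m_j^3$, so large that $|\ln\delta_j|\ge m_j$ and
$\omega(\delta_j)\ge jm_j/a_j$. Let
\[
\alpha=\sum_i\frac1{m_i},\qquad
\beta_j=\sum_{i>j}\frac{m_j}{m_i}\in
\Big[\frac{m_j}{m_{j+1}},\frac{2m_j}{m_{j+1}}\Big].
\]
Then $p_j=m_j\alpha-\beta_j$ is an integer in $[0,m_j]$. Put
$\vartheta_j=2\pi(m_jx_2-p_jx_1)$. The function
$\Phi=\sum_ja_j\cos\vartheta_j$ is real analytic, and
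\begin{equation}\label{series}
\Phi_t=\sum_i\frac{a_i}{\pi\beta_i}\,\sin(\pi\beta_it)\,
\cos(\vartheta_i-\pi\beta_it).
\end{equation}
Take $t_j=1/(2\beta_j)$ and $t_j'=m_{j+1}$. Then
$t_j<t_j'\le\omega(\delta_j)|\ln\delta_j|$. At both times the terms $i>j$ of
(\ref{series}) add up to at most $m_{j+1}\sum_{i>j}a_i$, which tends to
zero.

At $t_j$ the terms $i<j$ add up to at most $m_j\le|\ln\delta_j|$. The term
$i=j$ has amplitude at least $j|\ln\delta_j|/2\pi$ and a uniformly
distributed phase. So $|k|/|\ln\delta_j|\to\infty$ in measure. The proof of
(\ref{lost}) applies to the maps $A$ and $A^{-1}$. For them $\cF_\tau$ is
trivial for large $\tau$, because the eigendirections have irrational
slopes. Hence averaging the density over the cells in $z$ alone makes it
tend to $1$ in $L^1$. Averaging in the other variables preserves this. Thus
$S_{\delta_j}(t_j)\to\ln W$.

At $t_j'$ and for $i\le j$, the number $\beta_it_j'$ is within
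$2m_im_{j+1}/m_{j+2}$ of an integer. The $i$-th term of (\ref{series}) is
therefore at most $2a_im_{i+1}m_{j+1}/m_{j+2}\le2a_i/m_{j+1}$. So
$\Phi_{t_j'}\to0$ uniformly, and $k=0$ outside a set of vanishing measure.
The density and its cell averages tend to $\rho$ in $L^1$. Thus
$S_{\delta_j}(t_j')\to\ln W-\ln2$.\eop

\section{Conclusion}

The limits $\delta\to0$ and $t\to\infty$ do not commute, but along
$t=\tau\lnd$ they have a joint limit for every regular $\tau$. By that time
the grid has lost precisely the distinctions between points which approach
each other faster than $e^{-t/\tau}$. This loss can only grow with $\tau$,
and the Second Law follows for every finite system which satisfies (R). The
Lyapunov exponents fix the times at which entropy can be produced, and the
Pinsker algebra fixes the total amount. The Tsallis index affects neither
the ensemble nor these times.

Some questions remain. No rate of convergence in $\delta$ is obtained. At a
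non-regular $\tau$, equation (\ref{never}) only confines the entropy between
the left and right limits of $S[\rho_\tau]$. The box count without a
threshold is determined only for $\tau<1/\lambda_{\max}$ and where
$W(\tau)=W$; elsewhere it is bounded from below. Finally, the Hamiltonian of
Theorem 3 is not of the form kinetic plus potential energy, so particular
particle systems may be monotone over longer times.

{\em Mixing is not needed for the Second Law. Smoothness and Liouville's
theorem imply it on the logarithmic time scale, and they imply it on no
longer one.}

\appendix
\section{Hard balls satisfy (R)}

After scaling by the masses, the system is a billiard in a bounded domain
whose walls lie on finitely many planes and cylinders. Almost every
trajectory has finitely many collisions in finite time, all simple and
transversal. The flow is a suspension over the collision map $F$, with the
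free flight time $\vartheta$ as roof. The map $F$ preserves a finite measure
$\nu$ of bounded density~\cite[Chapter 6]{cfs}.

Let $t>0$, and let the trajectory of $x$ have the collisions
$z_1,\dots,z_k$ in $(0,t)$. If $k=0$, then $\phi_t$ is a free flight near
$x$. Otherwise it is near $x$ the composition of
\begin{itemize}
\item the map from $x$ to its first collision and the remaining time;
\item $k-1$ copies of $(z,s)\mapsto(Fz,s-\vartheta(z))$, whose radius
depends only on $z$;
\item the free flight $(z,s)\mapsto\phi_sz$ on $0<s<\vartheta(z)$.
\end{itemize}
These maps are semialgebraic. Each is $C^2$ off a closed set of lower
dimension and admits a semialgebraic radius. By the \L ojasiewicz
inequality~\cite[Section 2.6]{bcr}, this radius is at least a constant times
a power of the distance to a bounded semialgebraic set of lower dimension.
Its logarithm is therefore integrable.

By the chain rule, a composition of maps with radii $r_i$ has radius
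$\prod_i(r_i^2/2)$. Hence we may choose $r_t$ with
\[
|\ln r_t(x)|\le h_0(x)+\sum_{i=1}^kh(z_i)+h_1(\phi_tx),
\]
where $h_0,h_1\in L^1(\mu)$ and $h\in L^1(\nu)$ are nonnegative. For a
suspension the $\mu$-mean of the sum is
$t\int h\,d\nu\big/\!\int\vartheta\,d\nu$, which is finite. Negative $t$
follows by reversing the velocities.

\end{document}
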